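# The Lieb–Solovej inequality for the affine group by induction on the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lieb and Solovej proved that the affine coherent states are the only maximizers of the $L^{2s}$-norm of the coherent state transform for $s=2,3,\dots$. We give a short proof that uses one integration by parts, Hölder's inequality, and induction on the degree of a polynomial. The proof never uses that $s$ is an integer. It therefore gives every real $s>1$, a result previously obtained from the hyperbolic isoperimetric inequality.

## 1. Introduction

Fix $\alpha>0$. The affine group acts unitarily on $L^2(\mathbb R_+)$ by
$$[U(a,b)f](k)=e^{-2\pi ibk}a^{1/2}f(ak),\qquad a>0,\ b\in\mathbb R,$$
and its left Haar measure is $a^{-2}\,da\,db$. Let $\eta(k)=Ck^\alpha e^{-k}$, where $C=2^\alpha\Gamma(2\alpha)^{-1/2}$. The *coherent states* are the unit vectors $\alpha^{-1/2}U(a,b)\eta$. The coherent state transform of $f$ is
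$$h_f(a,b)=\langle U(a,b)\eta\,|\,f\rangle=C a^{\alpha+1/2}\int_0^\infty e^{-(a-2\pi ib)k}k^\alpha f(k)\,dk .$$

**Theorem 1.** *Let $s\ge1$ be real and let $\|f\|_2=1$. Then*
$$\int_{\mathbb R}\int_0^\infty |h_f(a,b)|^{2s}\,\frac{da\,db}{a^2}\le\frac{2\alpha^s}{(2\alpha+1)s-1}.$$
*For $s>1$, equality holds if and only if $f$ is a coherent state up to a phase. For $s=1$, equality holds for every $f$.*

The case of integer $s$ is the Main Theorem of Lieb and Solovej [LS]. Their uniqueness assertion is to be read for $s\ge2$.

### Known proofs

The known proofs of the full integer case are of two kinds.

**Expansion of an $s$-th power.** Lieb and Solovej expand $|h_f|^{2s}$, change variables in a $(2s-1)$-fold integral, and apply Cauchy–Schwarz on a simplex. They find the maximizers by solving the functional equation $g(u_1)\cdots g(u_s)=K(u_1+\dots+u_s)$ for locally integrable $g$. A variant appears in [BGS].

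The shortest earlier proofs I know are the versions of this argument on the disc, which go back to Carleman [C] and Burbea [Bu]. One computes the Bergman norms of the monomials, multiplies out $s$ Taylor series, and combines Cauchy–Schwarz with a binomial convolution identity. Equivalently, one projects an $s$-fold tensor power onto its leading irreducible component, as in [HZ]. All these arguments require $s$ to be an integer.

**Isoperimetry.** After partial results for non-integer $s$ [Ba, BBHOP], Kulikov [Ku] settled all real $s$, and indeed general convex functionals. He adapted a method of Nicola and Tilli [NT]; see also [F, KNOT]. This route uses level sets, the coarea formula, the isoperimetric inequality in the hyperbolic plane, and a comparison of distribution functions.

H. Zhang [Z] recently treated real powers for compact semisimple groups by a second variation argument. His theorem does not cover the affine group or $SU(1,1)$.

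### What is new

Theorem 1 is known, and the contribution here is the proof. Its idea is that **the inequality for a polynomial follows from the inequality for its derivative, with both weights raised by one.**

The proof expands no power. It needs no formula for the norms of monomials, no convolution identity, no reproducing kernel theory, no tensor product, and no functional equation. It uses no isoperimetric or Sobolev inequality and no existence theorem for maximizers. Its one computation is the integration by parts (3) below. The resulting estimate gives both the sharp bound and the equality cases.

Burbea's coefficient argument is of comparable length. The gain over it is that the coefficient algebra disappears, and the restriction to integers disappears with it. For real exponents, Hölder's inequality replaces the whole isoperimetric argument.

Identity (3) is a weighted form of the classical Hardy–Stein identity, which Llinares [Ll] used in this problem to obtain nearly sharp constants. Differentiating a norm along dilations is standard in the theory of hypercontractivity. To my knowledge, the induction that closes the estimate is new.

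Section 2 proves the inequality on the disc. Section 3 gives the standard change of variables that yields Theorem 1. No result from the references is used.

## 2. The inequality on the disc

Let $dA$ be area measure on the unit disc $\mathbb D$. For $\nu>1$ put
$$w_\nu(z)=\frac{\nu-1}{\pi}(1-|z|^2)^{\nu-2}.$$
This is a probability density on $\mathbb D$, and
$$\bar\partial w_{\nu+1}=-\nu z\,w_\nu,\qquad \bar\partial=\partial/\partial\bar z. \tag{1}$$
For $\nu\ge\lambda>1$ write
$$\|F\|_{\lambda,\nu}=\|F\|_{L^{2\nu/\lambda}(w_\nu dA)},\qquad \|F\|_\lambda=\|F\|_{\lambda,\lambda}=\|F\|_{L^2(w_\lambda dA)} .$$

**Theorem 2.** *Let $\nu>\lambda>1$, and let $F$ be holomorphic in $\mathbb D$ with $\|F\|_\lambda<\infty$. Then*
$$\|F\|_{\lambda,\nu}\le\|F\|_\lambda. \tag{2}$$
*If equality holds, then $F(z)=c(1-\zeta z)^{-\lambda}$ for some $c\in\mathbb C$ and $\zeta\in\mathbb D$.*

**Proof.** Put $p=2\nu/\lambda$. For $0<r<1$ let $F_r(z)=F(rz)$, and write $F_r'$ for $(F_r)'$.

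**Step 1: Differentiate in $r$.** The function $|F_r|^{p-2}\overline{F_r}F_r'$ is $C^1$ on the closed disc, and its $\bar\partial$-derivative is $\frac p2|F_r|^{p-2}|F_r'|^2$. Use (1) and integrate by parts. There is no boundary term, because $w_{\nu+1}(z)\to0$ as $|z|\to1$. Since $p/(2\nu)=1/\lambda$, we get
$$
r\frac{d}{dr}\|F_r\|_{\lambda,\nu}^p
=p\operatorname{Re}\int_{\mathbb D}|F_r|^{p-2}\overline{F_r}F_r'\,z\,w_\nu\,dA
=\frac p\lambda\int_{\mathbb D}|F_r|^{p-2}|F_r'|^2\,w_{\nu+1}\,dA. \tag{3}
$$
Hölder's inequality, with the conjugate exponents $\frac{\nu+1}{\nu-\lambda}$ and $\frac{\nu+1}{\lambda+1}$, gives
$$
r\frac{d}{dr}\|F_r\|_{\lambda,\nu}^p\le\frac p\lambda\,\|F_r\|_{\lambda,\nu+1}^{p-2}\,\|F_r'\|_{\lambda+1,\nu+1}^2. \tag{4}
$$
Identity (3) also holds when $\nu=\lambda$, where it reads $r\frac d{dr}\|F_r\|_\lambda^2=\frac2\lambda\|F_r'\|_{\lambda+1}^2$. By the chain rule,
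$$
r\frac{d}{dr}\|F_r\|_{\lambda}^p=\frac p\lambda\,\|F_r\|_{\lambda}^{p-2}\,\|F_r'\|_{\lambda+1}^2. \tag{5}
$$
The rest of the proof compares (4) with (5).

**Step 2: Induct on the degree.** We prove (2) for polynomials of degree at most $n$, for all pairs $\nu>\lambda>1$ at once. Constants give equality, which settles $n=0$.

Assume the claim for $n-1$, and fix $\lambda$. For $\nu>\lambda$, let $K_\nu$ be the least constant such that $\|F\|_{\lambda,\nu}\le K_\nu\|F\|_\lambda$ for all $F$ of degree at most $n$. Taking $F=1$ shows that $K_\nu\ge1$. Also, $K_\nu$ is bounded in $\nu$, because $\|F\|_{\lambda,\nu}\le\sup_{\mathbb D}|F|$ and all norms on a finite-dimensional space are equivalent.

Let $\deg F\le n$. The induction hypothesis gives $\|F_r'\|_{\lambda+1,\nu+1}\le\|F_r'\|_{\lambda+1}$. Hence (4) and (5) yield
$$\frac{d}{dr}\|F_r\|_{\lambda,\nu}^p\le K_{\nu+1}^{p-2}\,\frac{d}{dr}\|F_r\|_\lambda^p .$$
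Both norms equal $|F(0)|$ at $r=0$, and $K_{\nu+1}\ge1$. Integrating over $0<r<1$ therefore gives $\|F\|_{\lambda,\nu}^p\le K_{\nu+1}^{p-2}\|F\|_\lambda^p$. Thus
$$K_\nu\le K_{\nu+1}^{1-\lambda/\nu}\le K_{\nu+1}^{\nu/(\nu+1)}.$$
Iterating, and using that the constants are bounded, we find
$$K_\nu^{1/\nu}\le K_{\nu+m}^{1/(\nu+m)}\longrightarrow1\qquad(m\to\infty).$$
So $K_\nu=1$, and the induction is complete.

For general $F$, the Taylor polynomials $P_n$ converge to $F$ pointwise. Parseval's identity on circles gives $\|P_n\|_\lambda\le\|F\|_\lambda$. Fatou's lemma now proves (2).

**Step 3: Equality.** Suppose that $F$ is nonconstant and gives equality in (2). Set
$$D(r)=\|F_r\|_\lambda^p-\|F_r\|_{\lambda,\nu}^p\ge0 .$$
By (2), the right side of (4) is at most the right side of (5), so $D$ is nondecreasing. Since $\|F_r\|_\lambda\le\|F\|_\lambda$, Fatou's lemma gives $\lim_{r\to1}D(r)\le0$. Hence $D\equiv0$, and Hölder's inequality (4) is an equality for every $r$.

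Taking $r=\frac12$, we find that $|F'|$ is a positive constant multiple of $|F|^{1+1/\lambda}$ on $\{|z|<\frac12\}$. Choose a small disc in this set on which $F\neq0$. There $(F^{-1/\lambda})'$ has constant nonzero modulus, so it is a nonzero constant. Thus $F^{-1/\lambda}$ is a multiple of $z-z_0$ for some $z_0\in\mathbb C$, and
$$(z-z_0)F'=-\lambda F .$$
By the identity theorem, this equation holds throughout $\mathbb D$.

We have $z_0\notin\mathbb D$, since $F'/F$ cannot have a negative residue. Hence $F=c(1-\zeta z)^{-\lambda}$ with $\zeta=1/z_0$ and $|\zeta|\le1$. If $|\zeta|=1$, then $|F|^2w_\lambda$ is comparable to $|z-z_0|^{-\lambda-2}$ in a nontangential sector at $z_0$, contradicting $\|F\|_\lambda<\infty$. So $\zeta\in\mathbb D$. Constant functions correspond to $\zeta=0$. ∎

## 3. Proof of Theorem 1

Plancherel's theorem in the variable $b$ gives the case $s=1$:
$$\iint|h_f|^2\,\frac{da\,db}{a^2}=C^2\int_0^\infty|f(k)|^2k^{2\alpha}\int_0^\infty a^{2\alpha-1}e^{-2ak}\,da\,dk=\|f\|_2^2 .$$

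Put $\lambda=2\alpha+1$, and substitute $a-2\pi ib=\frac{1+z}{1-z}$ with $z\in\mathbb D$. Then
$$a=\frac{1-|z|^2}{|1-z|^2},\qquad \frac{da\,db}{a^2}=\frac{2\,dA}{\pi(1-|z|^2)^2},\qquad |h_f|^2=\alpha(1-|z|^2)^\lambda|F(z)|^2,$$
where $F$ is the holomorphic function
$$F(z)=\alpha^{-1/2}C\,(1-z)^{-\lambda}\int_0^\infty e^{-k\frac{1+z}{1-z}}k^\alpha f(k)\,dk .$$
Therefore
$$\iint|h_f|^{2s}\,\frac{da\,db}{a^2}=\frac{2\alpha^s}{s\lambda-1}\,\|F\|_{\lambda,s\lambda}^{2s}. \tag{6}$$
At $s=1$ this says that $\|F\|_\lambda=\|f\|_2$, so the linear map $f\mapsto F$ is injective. For $s>1$, the inequality in Theorem 1 follows from (6) and (2) with $\nu=s\lambda$.

Up to constant factors, the coherent states are the functions $k^\alpha e^{-Bk}$ with $\operatorname{Re}B>0$. For such a function, $F$ is a nonzero multiple of
$$(1-z)^{-\lambda}\Big(B+\frac{1+z}{1-z}\Big)^{-\lambda}=(B+1)^{-\lambda}(1-\zeta z)^{-\lambda},\qquad \zeta=\frac{B-1}{B+1}.$$
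Here $\zeta$ ranges over all of $\mathbb D$. By Theorem 2 and injectivity, equality for $s>1$ forces $f$ to be a coherent state up to a phase.

Conversely, $f=\alpha^{-1/2}\eta$ corresponds to $B=1$. Then $F$ is constant and equality holds. Applying $U(a,b)$ to $f$ translates $h_f$ on the left, which preserves the Haar integral. So every coherent state gives equality. ∎

## 4. Two by-products

**The Wehrl entropy bound.** Let $\|f\|_2=1$ and $u=|h_f|^2/\alpha$. For $s>1$ we have $-u\ln u\ge(u-u^s)/(s-1)$, so Theorem 1 gives
$$-\iint|h_f|^2\ln|h_f|^2\,\frac{da\,db}{a^2}\ \ge\ \frac{\lambda}{s\lambda-1}-\ln\alpha .$$
Letting $s\downarrow1$ gives the lower bound $1+(2\alpha)^{-1}-\ln\alpha$, conjectured in [LS] and first proved in [Ku].

**The unit ball of $\mathbb C^d$.** For $\nu>d$, use the probability densities
$$w_\nu(z)=\pi^{-d}(\nu-1)\cdots(\nu-d)\,(1-|z|^2)^{\nu-d-1}.$$
They satisfy $\bar\partial_jw_{\nu+1}=-\nu z_jw_\nu$. Hence (3) holds with $\sum_j|\partial_jF_r|^2$ in place of $|F_r'|^2$. Applying Hölder's inequality to each term gives (4) and (5), with the squared norm of $F_r'$ replaced by the sum of the squared norms of the $\partial_jF_r$.

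Step 2 is unchanged, with induction on the total degree. So (2) holds on the ball for all $\nu>\lambda>d$, with equality for constants. For integer $\nu/\lambda$ this is known; see [Bu, HZ]. For general exponents, the only other route I know is through the isoperimetric problem in complex hyperbolic space, as in the recent preprint [Ka].

## References

[Ba] J. Bandyopadhyay, *Optimal concentration for SU(1,1) coherent state transforms and an analogue of the Lieb–Wehrl conjecture for SU(1,1)*, Comm. Math. Phys. 285 (2009).

[BBHOP] F. Bayart, O. F. Brevig, A. Haimi, J. Ortega-Cerdà, K.-M. Perfekt, *Contractive inequalities for Bergman spaces and multiplicative Hankel forms*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1701.06897.

[BGS] D. Békollè, J. Gonessa, B. F. Sehba, *About a conjecture of Lieb–Solovej*, arXiv:2010.14809.

[Bu] J. Burbea, *Sharp inequalities for holomorphic functions*, Illinois J. Math. 31 (1987).

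[C] T. Carleman, *Zur Theorie der Minimalflächen*, Math. Z. 9 (1921).

[F] R. L. Frank, *Sharp inequalities for coherent states and their optimizers*, Adv. Nonlinear Stud. 23 (2023).

[HZ] R. van Haastrecht, G. Zhang, *Wehrl inequalities for matrix coefficients of holomorphic discrete series*, arXiv:2412.18382.

[Ka] D. Kalaj, *The Gromov–Ros conjecture for rank-one symmetric spaces of noncompact type*, arXiv:2607.20055.

[KNOT] A. Kulikov, F. Nicola, J. Ortega-Cerdà, P. Tilli, *A monotonicity theorem for subharmonic functions on manifolds*, Adv. Math. 479 (2025); arXiv:2212.14008.

[Ku] A. Kulikov, *Functionals with extrema at reproducing kernels*, Geom. Funct. Anal. 32 (2022).

[Ll] A. Llinares, *On a conjecture about contractive inequalities for weighted Bergman spaces*, arXiv:2112.09962.

[LS] E. H. Lieb, J. P. Solovej, *Wehrl-type coherent state entropy inequalities for SU(1,1) and its AX+B subgroup*, in: Partial Differential Equations, Spectral Theory, and Mathematical Physics, EMS Press, 2021.

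[NT] F. Nicola, P. Tilli, *The Faber–Krahn inequality for the short-time Fourier transform*, Invent. Math. 230 (2022).

[Z] H. Zhang, *Wehrl-type entropy problem for compact connected semisimple Lie groups*, arXiv:2609.18919.
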